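\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\vp}{\varphi}

\begin{document}

\title[Quasi-isometries of graph manifolds]{Quasi-isometric classification of irreducible high dimensional graph manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the fundamental groups of closed irreducible high dimensional graph manifolds up to quasi-isometry. This solves a problem of Frigerio, Lafont and Sisto, who asked how the quasi-isometry type depends on the gluing maps. For two $n$-dimensional pieces with connected boundary, all irreducible gluings are quasi-isometric if the fiber dimensions add up to $n-1$, and there are infinitely many quasi-isometry types if the sum is smaller. We also show that each of the groups we classify is quasi-isometric to a Hadamard manifold.
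\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and overview}

The large scale geometry of a $3$-manifold group is governed by the geometric decomposition of the manifold, which is preserved by quasi-isometries \cite{KL97}. How much of the gluing data a quasi-isometry remembers depends on the pieces:
\begin{itemize}
\item For Seifert pieces it remembers nothing. All closed non-geometric graph $3$-manifolds have quasi-isometric fundamental groups \cite{BN08}. Earlier, Kapovich and Leeb had shown that these groups are quasi-isometric to fundamental groups of nonpositively curved manifolds \cite{KL98}.
\item For hyperbolic pieces it remembers a great deal, because of Schwartz's rigidity theorem \cite{Sch95}. Behrstock and Neumann classified the resulting groups by finite labelled graphs, provided that at least one piece is non-arithmetic \cite{BN12}.
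\end{itemize}

Frigerio, Lafont and Sisto \cite{FLS15} introduced a class of manifolds in which a single piece has both a rigid base and a flat fiber. A \emph{piece} is a product $N\times T^d$, where $d\ge0$ and $N$ is obtained by truncating the cusps of a complete non-compact hyperbolic manifold of finite volume, of dimension at least $3$, with toric cusps. A \emph{graph manifold} is a connected manifold obtained by gluing finitely many $n$-dimensional pieces along affine diffeomorphisms of their boundary tori, the \emph{walls}. It is \emph{irreducible} if the two fiber subgroups in the fundamental group of each wall intersect trivially. All graph manifolds in this paper are closed.

It is proved in \cite{FLS15} that quasi-isometries between irreducible graph manifold groups preserve the pieces, their fiber dimensions, and the commensurability classes of their bases. Two further problems are recorded in Frigerio's survey \cite[Problems 7.3 and 7.5]{Fri16}; the first is posed in \cite{FLS15}.
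\begin{enumerate}
\item How do the gluing maps influence the quasi-isometry type? In particular, if $V_1$ and $V_2$ are pieces with one boundary torus each, do all irreducible gluings of $V_1$ to $V_2$ have quasi-isometric fundamental groups?
\item Is the fundamental group of an irreducible graph manifold always quasi-isometric to that of a nonpositively curved graph manifold?
\end{enumerate}
Some irreducible graph manifolds carry no locally CAT(0) metric \cite{FLS15}, and Nicol \cite{Nic14} found pairs of graph manifolds with quasi-isometric fundamental groups of which only one carries such a metric.

We solve (1) in all dimensions, with no assumption on arithmeticity. For (2) we always obtain a nonpositively curved model space, and we obtain a compact one under additional hypotheses.

\subsection{The linear data of a graph manifold}\label{subsec:data}

Let $M$ be an irreducible graph manifold, $G=\pi_1(M)$, and let $\cT$ be the Bass--Serre tree of the decomposition into pieces.

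A vertex $v$ of $\cT$ lies over a piece $N\times T^{d_v}$. It determines a hyperbolic space $H_v$, a lattice $\Gamma_v\cong\pi_1(N)$ acting on $H_v$, and the vector space $F_v=H_1(T^{d_v};\R)$. The neighbors $w$ of $v$ correspond bijectively to the parabolic points $p_{vw}\in\partial H_v$ of $\Gamma_v$. Let $C_{vw}$ be the vector space of parabolic translations of $H_v$ fixing $p_{vw}$, and let $E_{vw}=E_{wv}$ be the first real homology group of the wall below the edge $vw$. There is an exact sequence
\begin{equation}\label{eq:exact}
0\longrightarrow F_v\longrightarrow E_{vw}\xrightarrow{\ \pi_{vw}\ }C_{vw}\longrightarrow0 .
\end{equation}
Irreducibility means that $F_v\cap F_w=0$ in $E_{vw}$. In particular $d_v+d_w\le n-1$, and we call the wall \emph{complementary} if equality holds.

The product structure of the piece provides a splitting of \eqref{eq:exact}. We will see that quasi-isometries remember the sequences and forget the splittings.

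Let $M'$ be a second irreducible graph manifold, whose data we mark with primes. A \emph{commensuration} $\vp:H_v\to H_{v'}$ is an isometry such that $\vp\Gamma_v\vp^{-1}$ and $\Gamma_{v'}$ are commensurable. It maps parabolic points bijectively to parabolic points. If $\vp(p_{vw})=p_{v'w'}$, then conjugation by $\vp$ is a linear isomorphism $\vp_*:C_{vw}\to C_{v'w'}$.

\begin{definition}\label{def:matching}
A \emph{local isomorphism} from $v\in\cT$ to $v'\in\cT'$ is a pair $(\vp,L)$, where $\vp:H_v\to H_{v'}$ is a commensuration and $L:F_v\to F_{v'}$ is a linear isomorphism.

Let $w$ be a neighbor of $v$. A local isomorphism $(\psi,J)$ from $w$ to a neighbor $w'$ of $v'$ is a \emph{partner} of $(\vp,L)$ at $w$ if
\begin{itemize}
\item $\vp(p_{vw})=p_{v'w'}$ and $\psi(p_{wv})=p_{w'v'}$;
\item some linear isomorphism $A:E_{vw}\to E_{v'w'}$ restricts to $L$ on $F_v$ and to $J$ on $F_w$, and induces $\vp_*$ on $C_{vw}$ and $\psi_*$ on $C_{wv}$.
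\end{itemize}
A \emph{matching} from $M$ to $M'$ is a nonempty finite union $\cM$ of $G\times G'$-orbits of local isomorphisms such that every element of $\cM$ has a partner in $\cM$ at every neighbor.
\end{definition}

A matching is a finite object. An orbit of local isomorphisms is given by a common finite cover of two bases and a linear map between the fiber spaces, and there is one condition for each cusp of the common cover. Matchings play the role that bisimilarity plays in \cite{BN08,BN12}; see \cite{CM17} for related criteria for splittings over two-ended groups.

\subsection{The classification}

\begin{theorem}\label{thm:main}
Let $M$ and $M'$ be irreducible graph manifolds. Then $\pi_1(M)$ and $\pi_1(M')$ are quasi-isometric if and only if there is a matching from $M$ to $M'$.
\end{theorem}

An arithmetic base has infinitely many inequivalent commensurations, so in general there are infinitely many candidates for a matching. The next theorem gives a condition under which the search is finite. For $n=3$ it is the hypothesis of \cite{BN12}.

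\begin{theorem}[Theorem~\ref{thm:finite}]\label{thm:finite intro}
Suppose that every piece of $M$ can be joined to a piece with non-arithmetic base by crossing only non-complementary walls. Then for each irreducible $M'$, all matchings from $M$ to $M'$ lie in one explicit finite union of orbits. Whether a matching exists is decided by finitely many elimination steps.
\end{theorem}

\subsection{Dependence on the gluing maps}

\begin{theorem}\label{thm:gluing}
For $i=1,2$, let $V_i=N_i\times T^{d_i}$ be an $n$-dimensional piece with connected boundary. Consider the irreducible graph manifolds obtained by gluing $V_1$ to $V_2$.
\begin{enumerate}
\item If $d_1+d_2=n-1$, their fundamental groups are all quasi-isometric.
\item If $d_1+d_2<n-1$, their fundamental groups fall into infinitely many quasi-isometry classes.
\end{enumerate}
\end{theorem}

There are no irreducible gluings if $d_1+d_2>n-1$. As an example, let $N$ be the exterior of any hyperbolic knot. Two copies of $N\times T^2$ give a single quasi-isometry class, while two copies of $N\times S^1$, or of $N$, give infinitely many.

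\subsection{Nonpositively curved models}

We call $M$ \emph{primitive} if in the fundamental group of each wall the two fiber subgroups generate a direct summand. A base $N$ has the \emph{cusp covering property} if each cusp group $P_j$ has a finite index subgroup $P_j^0$ such that the following holds. For any finite index subgroups $\hat P_j\subset P_j^0$, there is a finite cover of $N$ in which every cusp over the $j$-th cusp has group $\hat P_j$. Behrstock and Neumann conjectured that this always holds \cite{BN12}, and Wise proved it for $\dim N=3$ \cite{Wis21}.

\begin{theorem}\label{thm:npc}
Let $M$ be an irreducible graph manifold.
\begin{enumerate}
\item $\pi_1(M)$ is quasi-isometric to a Hadamard manifold.
\item Suppose that $M$ is primitive, or that all its bases have the cusp covering property. Then $\pi_1(M)$ is quasi-isometric to the fundamental group of a nonpositively curved irreducible graph manifold.
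\end{enumerate}
\end{theorem}

Thus problem (2) has a positive answer when all bases are $3$-dimensional. We do not settle it in general; we reduce it to the cusp covering conjecture.

\subsection{Structure of the paper}

Section~\ref{sec:discussion} outlines the arguments, and Section~\ref{sec:prelim} fixes notation and states the results we quote. Section~\ref{sec:horospheres} contains two lemmas on horospheres. Theorem~\ref{thm:main} is proved in Section~\ref{sec:classification}, Theorems~\ref{thm:finite intro} and \ref{thm:gluing} in Section~\ref{sec:gluing}, and Theorem~\ref{thm:npc} in Section~\ref{sec:npc}.

\section{Discussion of proofs}\label{sec:discussion}

\subsection*{Proof of Theorem~\ref{thm:main}}
By \cite{FLS15} and \cite{Sch95}, a quasi-isometry induces a commensuration of each base. Irreducibility says that a lifted wall embeds affinely in the product of the horospheres on its two sides. Hence the quasi-isometry is close to an affine map on each wall, and the linear parts of these maps give a matching.

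Conversely, a matching prescribes a linear map on every wall. In the product coordinates of an adjacent piece this map has an off-diagonal term, which moves a point along the fiber by a linear function of its position in the horosphere. These \emph{shears} must be realized on all horospheres of the piece at once. There is a cohomological obstruction to doing so equivariantly. Lemma~\ref{lem:shear} shows that there is no obstruction to doing so with a Lipschitz map.

\subsection*{Proof of Theorem~\ref{thm:gluing}}
If a wall is not complementary, then $E_{vw}/(F_v+F_w)$ is nonzero and receives a Euclidean norm from each side. We would like the discrepancy between the two norms to be an invariant. The difficulty is that a commensuration of an arithmetic lattice can rescale a horosphere by an arbitrarily large factor. However, it must then rescale another horosphere by roughly the inverse factor (Lemma~\ref{lem:scale}). Comparing the extreme factors on the two sides of the wall shows that the discrepancy is invariant up to a bounded error.

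\section{Preliminaries}\label{sec:prelim}

\subsection{Neutered spaces}

Let $N$ be the base of a piece, with lattice $\Gamma$ acting on the hyperbolic space $H$. The universal cover of $N$ is a \emph{neutered space} $B\subset H$. It is the complement of a family of open horoballs with disjoint closures, one at each parabolic point $p$. We give $B$ its path metric, and write $O_p$ for the horosphere at $p$. The space $C_p$ of parabolic translations at $p$ acts simply transitively on $O_p$, which gives it a Euclidean norm. As the cusps are toric, the stabilizer of $p$ in $\Gamma$ is a lattice in $C_p$.

Since $\Gamma$ acts cocompactly on $B$, a bound on the hyperbolic distance between two points of $B$ gives a bound on their distance in $B$. For each $r$, the $r$-neighborhoods of two distinct horospheres intersect in a set whose diameter is bounded in terms of $r$.

Let $B'\subset H'$ be another neutered space, with lattice $\Gamma'$, and let $\vp:H\to H'$ be a commensuration. The map $\vp_*:C_p\to C_{\vp(p)}$ is a similarity. We define $t(\vp,p)$ to be the logarithm of its ratio. Equivalently, $O'_{\vp(p)}$ lies outside $\vp(O_p)$ at signed distance $t(\vp,p)$. Hence for $p\neq q$,
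\begin{equation}\label{eq:distance}
d_{H'}(O'_{\vp(p)},O'_{\vp(q)})=d_H(O_p,O_q)-t(\vp,p)-t(\vp,q).
\end{equation}
The function $t(\vp,\cdot)$ is invariant under $\Gamma\cap\vp^{-1}\Gamma'\vp$, so it takes finitely many values. We put
\[
\|\vp\|=\max_p|t(\vp,p)|.
\]
This depends only on the double coset $\Gamma'\vp\Gamma$.

\begin{theorem}[Schwartz \cite{Sch95}; see also {\cite[Chapter 24]{DK18}}]\label{thm:schwartz}
Let $g:B\to B'$ be a quasi-isometry. Then $\dim H=\dim H'$, and there is a commensuration $\vp$ such that $\sup_{x\in B}d_{H'}(g(x),\vp(x))$ is bounded in terms of $B$, $B'$ and the constants of $g$.
\end{theorem}

If $\Gamma'$ is non-arithmetic, it has finite index in its commensurator \cite{Mar91}. In that case the commensurations $H\to H'$ form finitely many cosets $\Gamma'\vp$.

\subsection{Chambers and walls}

Let $M$ be an irreducible graph manifold. We fix a flat metric on the fiber of each piece. The universal cover $X$ is a union of \emph{chambers} $X_v=B_v\times F_v$, where $B_v\subset H_v$ is a neutered space. We give $X$ the length metric induced by the product metrics on the chambers; then $X$ is quasi-isometric to $G$.

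Write $O_{vw}$ for the horosphere of $B_v$ at $p_{vw}$. Adjacent chambers meet in a \emph{wall}
\[
X_{vw}=O_{vw}\times F_v=O_{wv}\times F_w.
\]
This is an affine space over $E_{vw}$, on which the edge stabilizer $G_{vw}$ acts as a lattice of translations. By irreducibility, the affine map
\[
\Pi_{vw}:X_{vw}\to O_{vw}\times O_{wv}
\]
given by the two projections is injective. We give $E_{vw}$ the norm for which $\Pi_{vw}$ is an isometric embedding.

A bound is called \emph{uniform} if it does not depend on the vertices and edges involved. As $G$ has finitely many orbits of edges, the chosen metric on a wall is uniformly bilipschitz to the flat metrics induced by the two adjacent chambers.

\begin{theorem}[{\cite[Chapters 7 and 8]{FLS15}}]\label{thm:FLS}
Let $M,M'$ be irreducible graph manifolds.
\begin{enumerate}
\item The chambers and walls of $X$, with their intrinsic metrics, are uniformly quasi-isometrically embedded in $X$.
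\item For every quasi-isometry $f:X\to X'$ there is an isomorphism $v\mapsto v'$ from $\cT$ to $\cT'$ such that $f(X_v)$ and $f(X_{vw})$ are at uniformly bounded Hausdorff distance from $X'_{v'}$ and $X'_{v'w'}$, respectively.
\end{enumerate}
\end{theorem}

We will also reassemble the chambers using other splittings.

\begin{definition}\label{def:model}
Choose a $G$-invariant family of splittings of the sequences \eqref{eq:exact}. It makes each $O_{vw}\times F_v$ an affine space over $E_{vw}$. A \emph{model} of $M$ is a length space obtained from the chambers $X_v$ by gluing each $O_{vw}\times F_v$ to $O_{wv}\times F_w$ along an affine map whose linear part is the identity of $E_{vw}$.
\end{definition}

Thus $X$ itself is a model. We do not require $G$ to act on a model.

In a model there is $\epsilon>0$ such that a path of length at most $\epsilon$ meets at most one wall. Two points of a wall joined by such a path are uniformly close within the wall. This gives the following \emph{gluing principle}: uniformly coarsely Lipschitz maps on the chambers which agree on the walls up to a uniform error define a coarsely Lipschitz map on the model.

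\section{Shears and scaling factors on horospheres}\label{sec:horospheres}

\subsection{Extending shears}

The next lemma is proved by summing over large projections. This is in the spirit of the extension of quasicocycles from hyperbolically embedded subgroups \cite{HO13}.

\begin{lemma}\label{lem:shear}
Let $B\subset H$ be a neutered space and $F$ a Euclidean space. For every parabolic point $p$, let $S_p:C_p\to F$ be a linear map of norm at most $1$. Then there is a $7$-Lipschitz map $\sigma:B\to F$ such that
\[
|\sigma(x)-\sigma(y)-S_p(x-y)|\le22
\]
for all $p$ and all $x,y\in O_p$.
\end{lemma}

\begin{proof}
Let $U_p$ be the open horoball bounded by $O_p$, and let $\rho_p:H\setminus U_p\to O_p$ be the nearest point projection. In an upper half space model with $O_p$ at height $1$, this is the vertical projection. Hence its derivative at $x$ has norm $e^{-d(x,O_p)}$.

In the same model, a geodesic arc along which the height is monotone and at most $1$ has horizontal extent at most $1$. Indeed, on a semicircle of radius $r$ the horizontal extent between heights $h_1\le h_2\le\min\{1,r\}$ is
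\[
\sqrt{r^2-h_1^2}-\sqrt{r^2-h_2^2}\le\sqrt{h_2^2-h_1^2}\le1 .
\]

Fix $o\in B$. Call $p$ \emph{active} at $x\in H$ if $x\notin U_p$ and $|\rho_p(x)-\rho_p(o)|\ge3$. In this case the geodesic $[x,o]$ passes through $U_p$. It enters within distance $1$ of $\rho_p(x)$ and leaves within distance $1$ of $\rho_p(o)$, with distances measured in $O_p$. So it spends time at least $2\operatorname{arsinh}(1/2)>1/2$ in $U_p$.

Let $h(x)=d(x,B)$. List the points active at $x$ as $p_0,p_1,\dots$, in the order in which $[x,o]$ meets their horoballs. The horoballs are disjoint, so $[x,o]$ enters $U_{p_j}$ at a time at least $h(x)+j/2$. Thus $d(x,O_{p_j})\ge h(x)+j/2-1$, and
\begin{equation}\label{eq:active}
\sum_{p\text{ active at }x}e^{-d(x,O_p)}\le\frac{e^{1-h(x)}}{1-e^{-1/2}}\le7e^{-h(x)} .
\end{equation}

Define $\theta:C_p\to C_p$ by $\theta(c)=0$ if $|c|\le4$, and $\theta(c)=(1-4/|c|)c$ otherwise. This map is $1$-Lipschitz and moves points by at most $4$. Put
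\[
\sigma_p(x)=S_p\,\theta\big(\rho_p(x)-\rho_p(o)\big),\qquad x\in H\setminus U_p .
\]
The map $\sigma_p$ vanishes near $x$ unless $p$ is active at $x$. Only finitely many $\sigma_p$ are nonzero on a given bounded set, because the family of horoballs is locally finite. By \eqref{eq:active}, $\sigma=\sum_p\sigma_p$ is $7$-Lipschitz on $B$.

Let $x,y\in O_p$. Then $\sigma_p(x)-\sigma_p(y)$ differs from $S_p(x-y)$ by at most $8$. The remaining summands are defined along the hyperbolic geodesic $[x,y]\subset\overline{U_p}$. By \eqref{eq:active}, their sum changes along it by at most $7\int_{[x,y]}e^{-h}$. In the model above, $[x,y]$ is the part of a semicircle of some radius $r\ge1$ lying at height at least $1$. With $\alpha=\arcsin(1/r)$ we get
\[
\int_{[x,y]}e^{-h}=\int_\alpha^{\pi-\alpha}\frac{r\,d\beta}{r^2\sin^2\beta}=2\cos\alpha\le2 .
\]
The total error is at most $8+14$.
\end{proof}

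\subsection{Scaling factors of a commensuration}

\begin{lemma}\label{lem:scale}
For neutered spaces $B,B'$ there is a constant $K$ such that the following hold for all commensurations $\vp:H\to H'$ and all $s\ge0$.
\begin{enumerate}
\item $\big|\max_pt(\vp,p)+\min_pt(\vp,p)\big|\le K$.
\item Let $Q$ be a nonempty $\Gamma$-invariant set of parabolic points such that $\vp(Q)$ is $\Gamma'$-invariant. If $|t(\vp,q)|\le s$ for all $q\in Q$, then $\|\vp\|\le s+K$.
\item The commensurations $\psi$ with $\|\psi\|\le s$ form finitely many cosets $\Gamma'\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $B$ and $B'$ have finitely many orbits of horospheres. So we can choose $K$ such that, in either space, each horosphere is within hyperbolic distance $K$ of a different horosphere from any prescribed orbit.

Write $t=t(\vp,\cdot)$, let $Q$ be as in (2), and let $p$ be any parabolic point. There is $q_1\in Q\setminus\{p\}$ with $d(O_p,O_{q_1})\le K$. There is also $q_2\in Q\setminus\{p\}$ with $d(O'_{\vp(p)},O'_{\vp(q_2)})\le K$. Since distances are nonnegative, \eqref{eq:distance} gives
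\[
t(p)+t(q_1)\le K,\qquad t(p)+t(q_2)\ge-K .
\]
This proves (2). For (1), let $Q$ be the set of all parabolic points. Apply the first inequality at a maximum point of $t$, and the second at a minimum point.

For (3), fix $o\in B$. If $\|\psi\|\le s$, then $\psi(o)$ is within distance $s$ of $B'$. Hence the cosets in question have representatives in a compact set of isometries. It suffices to show that a convergent sequence $(\psi_i)$ of commensurations with $\|\psi_i\|\le s$ is eventually constant.

For each $p$, the horospheres $O'_{\psi_i(p)}$ all meet a fixed ball. So $\psi_i(p)$ takes finitely many values, and is eventually constant. An isometry is determined by its values at $\dim H+1$ ideal points which do not lie in the boundary of a hyperplane, and such points can be chosen parabolic. The claim follows.
\end{proof}

\section{Matchings and quasi-isometries}\label{sec:classification}

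Throughout this section $M$ and $M'$ are irreducible graph manifolds.

\subsection{Matchings with bounded scaling factors}

For $s\ge0$, let $\cM_s^0$ be the set of local isomorphisms $(\vp,L)$ with $\|\vp\|\le s$. Let $\cM_s^{j+1}$ consist of the elements of $\cM_s^j$ which have a partner in $\cM_s^j$ at every neighbor. These sets are $G\times G'$-invariant. Put $\cM_s=\bigcap_j\cM_s^j$.

\begin{lemma}\label{lem:elimination}
The set $\cM^1_s$ consists of finitely many orbits. Consequently the sequence $(\cM_s^j)_j$ stabilizes, and $\cM_s$ is either empty or a matching. It contains every matching which lies in $\cM_s^0$.
\end{lemma}

\begin{proof}
Let $(\vp,L)\in\cM_s^1$ be a local isomorphism from $v$ to $v'$. By Lemma~\ref{lem:scale} (3), there are finitely many possibilities for $(v,v',\vp)$ up to the action of $G\times G'$. Fix one, together with a neighbor $w$ of $v$. Define $w'$ by $\vp(p_{vw})=p_{v'w'}$.

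Let $(\psi,J)\in\cM_s^0$ be a partner at $w$. Then $\psi$ lies in one of finitely many $\Gamma_{w'}$-cosets. Two elements of such a coset which both send $p_{wv}$ to $p_{w'v'}$ differ by a parabolic translation, so they induce the same map $C_{wv}\to C_{w'v'}$. Hence there are finitely many possibilities for $\psi_*$.

On $F_v$ we have $\pi_{w'v'}\circ L=\psi_*\circ\pi_{wv}$. As $\pi_{w'v'}$ is injective on $F_{v'}$, this determines $L$. This proves the first assertion, and the others follow from it and the definitions.
\end{proof}

\subsection{From quasi-isometries to matchings}

\begin{proposition}\label{prop:necessary}
If there is a quasi-isometry $f:X\to X'$, then $\cM_s\neq\emptyset$ for some $s$.
\end{proposition}

\begin{proof}
Let $v\mapsto v'$ be as in Theorem~\ref{thm:FLS}. Moving the restrictions of $f$ by a uniformly bounded amount, we obtain uniform quasi-isometries
\[
f_v:X_v\to X'_{v'},\qquad f_{vw}:X_{vw}\to X'_{v'w'}
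\]
for the intrinsic metrics. On $X_{vw}$, the maps $f_v$ and $f_{vw}$ are uniformly close in the metric of $X'_{v'}$.

\emph{Step 1: the bases.} This step follows \cite{FLS15}. Every $x\in B_v$ is uniformly close to two distinct horospheres. So $f_v(\{x\}\times F_v)$ lies uniformly close to two distinct walls of $X'_{v'}$, and its projection to $B_{v'}$ has uniformly bounded diameter. Let $g_v(x)$ be a point of this projection. The maps $g_v$ are uniformly coarsely Lipschitz. Applying the same construction to a quasi-inverse of $f_v$ shows that they are uniform quasi-isometries $B_v\to B_{v'}$.

By Theorem~\ref{thm:schwartz}, $g_v$ is uniformly close to a commensuration $\vp_v$. Then $\vp_v(O_{vw})$ lies in a uniform neighborhood of $O_{v'w'}$. It follows that $\vp_v(p_{vw})=p_{v'w'}$, and that $\|\vp_v\|\le s$ for some $s$ independent of $v$.

Let $\vp_{vw}:O_{vw}\to O_{v'w'}$ be $\vp_v$ followed by the projection along geodesics ending at $p_{v'w'}$. This is an affine map with linear part $(\vp_v)_*$, and it is uniformly close to $g_v|_{O_{vw}}$.

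\emph{Step 2: the walls.} By Step 1, applied at $v$ and at $w$, the map $\Pi_{v'w'}\circ f_{vw}$ is at bounded distance from the affine map
\[
\Phi=(\vp_{vw}\times\vp_{wv})\circ\Pi_{vw}:X_{vw}\to O_{v'w'}\times O_{w'v'} .
\]
The image of $\Phi$ thus lies in a bounded neighborhood of the affine subspace $\Pi_{v'w'}(X'_{v'w'})$. So a translate of $\Phi$ takes values in this subspace. Since $\Pi_{v'w'}$ is an isometric embedding, $f_{vw}$ is at bounded distance from an affine map. Its linear part $A_{vw}$ satisfies
\begin{equation}\label{eq:A}
\pi_{v'w'}A_{vw}=(\vp_v)_*\pi_{vw},\qquad \pi_{w'v'}A_{vw}=(\vp_w)_*\pi_{wv}.
\end{equation}
As $f_{vw}$ is a quasi-isometry, $A_{vw}$ is an isomorphism. Taking kernels in \eqref{eq:A} gives $A_{vw}F_v=F_{v'}$ and $A_{vw}F_w=F_{w'}$.

\emph{Step 3: the fibers.} Let $w_1,w_2$ be neighbors of $v$, and choose $x_i\in X_{vw_i}$. For $u\in F_v$, the distance in $X_v$ between $x_1+u$ and $x_2+u$ does not depend on $u$. Apply $f_v$ and compare fiber coordinates. By Step 2, $A_{vw_1}u-A_{vw_2}u$ is a bounded function of $u$. Being linear, it vanishes.

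Hence $L_v=A_{vw}|_{F_v}$ does not depend on $w$. For adjacent $v,w$, the local isomorphisms $(\vp_v,L_v)$ and $(\vp_w,L_w)$ are partners. By induction on $j$, they all belong to every $\cM_s^j$.
\end{proof}

\subsection{From matchings to quasi-isometries}

The induction over the tree in the next proof, including the correction by lattice translations, follows \cite{BN12}. Lemma~\ref{lem:shear} is what allows for the fibers.

\begin{proposition}\label{prop:sufficient}
If there is a matching $\cM$ from $M$ to $M'$, then every model $Y$ of $M$ is quasi-isometric to $X'$.
\end{proposition}

\begin{proof}
We use the splittings of $Y$ in the source and those of $X'$ in the target.

As $\cM$ has finitely many orbits, $\cM\subset\cM_s^0$ for some $s$. The map $A$ associated with a pair of partners in $\cM$ is determined by $\vp_*$ and $\psi_*$. By our choice of norms it is $e^s$-bilipschitz. Hence the fiber maps $L$ occurring in $\cM$ are uniformly bilipschitz.

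\emph{Step 1: one chamber.} Let $(\vp,L)\in\cM$ be a local isomorphism from $v$ to $v'$. Choose a partner in $\cM$ at each neighbor $w$, and let $A_{vw}$ be the associated linear map. With respect to the splittings $E_{vw}=C_{vw}\oplus F_v$ and $E_{v'w'}=C_{v'w'}\oplus F_{v'}$, it has the form
\[
A_{vw}(c,u)=(\vp_*c,\;Lu+S_wc),
\]
where the linear maps $S_w:C_{vw}\to F_{v'}$ are uniformly bounded. After rescaling, Lemma~\ref{lem:shear} gives a uniformly Lipschitz map $\sigma:B_v\to F_{v'}$. On each $O_{vw}$, it is uniformly close to an affine map with linear part $S_w$.

Let $g:B_v\to B_{v'}$ be $\vp$ followed by the nearest point projection to $B_{v'}$, and define $\bar g:B_{v'}\to B_v$ from $\vp^{-1}$ in the same way. These maps are within hyperbolic distance $s$ of $\vp$ and $\vp^{-1}$. So they are uniformly coarsely Lipschitz for the path metrics, and they are inverse to each other up to a uniform error. Define
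\[
f_v(x,u)=\big(g(x),\,Lu+\sigma(x)\big).
\]
This is a uniform quasi-isometry $X_v\to X'_{v'}$, with quasi-inverse
\[
(x',u')\mapsto\big(\bar g(x'),\,L^{-1}(u'-\sigma(\bar g(x')))\big).
\]
On the wall $O_{vw}\times F_v$, the map $f_v$ is uniformly close to an affine isomorphism $a_{vw}$ onto $X'_{v'w'}$ with linear part $A_{vw}$. The quasi-inverse is uniformly close to $a_{vw}^{-1}$ on $X'_{v'w'}$.

\emph{Step 2: the induction.} Take any element of $\cM$, and root $\cT$ at the vertex where it is defined. Apply Step 1 to it.

Suppose that $f_v$ has been constructed, and let $w$ be a child of $v$. A partner at $w$ has already been chosen. Apply Step 1 to this partner, choosing at the neighbor $v$ the local isomorphism already in use there. We obtain a map $f_w$ and local isomorphisms at the children of $w$.

The affine maps $a_{vw}$ and $a_{wv}$ are defined on the same wall of $Y$ and have the same linear part. So they differ by a translation of $X'_{v'w'}$. The group $G'_{v'w'}$ is a lattice of translations, and there are finitely many orbits of edges. Hence there is $\gamma\in G'_{v'w'}$ such that $\gamma\circ a_{wv}$ is uniformly close to $a_{vw}$.

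Now postcompose with $\gamma$ the map $f_w$, its affine approximations on the walls, and the local isomorphisms at $w$ and at the children of $w$. Since $\gamma$ fixes $v'$ and $w'$ and acts trivially on $E_{v'w'}$, the local isomorphisms at $v$ and $w$ are still partners. Since $\gamma$ is an isometry of $X'$, the constants of Step 1 are unchanged.

\emph{Step 3: conclusion.} The induction defines a map $v\mapsto v'$ from $\cT$ to $\cT'$ which is bijective on the neighbors of each vertex. It is therefore an isomorphism of trees. The maps $f_v$ agree on the walls of $Y$ up to a uniform error, and their quasi-inverses do so on the walls of $X'$. By the gluing principle they define coarsely Lipschitz maps $Y\to X'$ and $X'\to Y$, and these are inverse to each other up to a bounded error.
\end{proof}

Theorem~\ref{thm:main} follows from Lemma~\ref{lem:elimination} and Propositions~\ref{prop:necessary} and \ref{prop:sufficient}.

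\subsection{Linear coverings}

The following special case can be checked without passing to universal covers. A \emph{side} of a wall $W$ of $M$ is one of the two boundary tori which are identified to form $W$. It corresponds to a cusp of a base.

\begin{corollary}\label{cor:covering}
Let $\hat M$ and $M$ be irreducible graph manifolds. Suppose that to each piece $\hat N\times\hat T$ of $\hat M$ we assign a piece $N\times T$ of $M$, a finite locally isometric covering $\hat N\to N$, and a linear isomorphism $H_1(\hat T;\R)\to H_1(T;\R)$. Suppose that for each wall $\hat W$ of $\hat M$:
\begin{itemize}
\item the coverings send the two sides of $\hat W$ to the two sides of a wall $W$;
\item some linear isomorphism $H_1(\hat W;\R)\to H_1(W;\R)$ restricts to the given maps on both fiber subspaces, and induces on both quotients the maps given by the coverings of cusp tori.
\end{itemize}
Then there is a matching from $\hat M$ to $M$. In particular, $\pi_1(\hat M)$ and $\pi_1(M)$ are quasi-isometric.
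\end{corollary}

\begin{proof}
Consider all local isomorphisms $(\vp,L)$ in which $\vp$ lifts one of the coverings and $L$ is the corresponding linear map. They form one orbit for each piece of $\hat M$. Let $(\vp,L)$ go from $\hat v$ to $v$, and let $\vp(p_{\hat v\hat w})=p_{vw}$. By the first condition, the covering assigned to the piece below $\hat w$ has a lift $H_{\hat w}\to H_w$ sending $p_{\hat w\hat v}$ to $p_{wv}$. By the second condition, this lift gives a partner.
\end{proof}

\section{The two norms on a wall}\label{sec:gluing}

Suppose that the wall $vw$ is not complementary. Then
\[
D_{vw}=E_{vw}/(F_v+F_w)
\]
is a nonzero quotient of both $C_{vw}$ and $C_{wv}$. Let $|\cdot|_v$ and $|\cdot|_w$ be the two quotient norms, and put
\[
\delta(v,w)=\log\max_{x\in D_{vw}\setminus\{0\}}\frac{|x|_v}{|x|_w}.
\]
This depends only on the $G$-orbit of the oriented edge.

Let $(\vp,L)$ and $(\psi,J)$ be partners as in Definition~\ref{def:matching}. The map $D_{vw}\to D_{v'w'}$ induced by $A$ multiplies the first norm by $e^{t(\vp,p_{vw})}$ and the second by $e^{t(\psi,p_{wv})}$. Hence
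\begin{equation}\label{eq:delta}
t(\vp,p_{vw})-t(\psi,p_{wv})=\delta(v',w')-\delta(v,w).
\end{equation}

\subsection{A finite test}

Define the \emph{level} of a vertex to be the least length of a path of non-complementary edges joining it to a vertex with non-arithmetic lattice. The level is $\infty$ if there is no such path. The hypothesis of Theorem~\ref{thm:finite intro} says that all levels in $\cT$ are at most some $\ell<\infty$.

Given $M$ and $M'$, choose nonnegative constants as follows:
\begin{itemize}
\item $K$ is as in Lemma~\ref{lem:scale} for all pairs of bases;
\item $\delta_0$ bounds $|\delta|$ on the non-complementary edges of $\cT$ and $\cT'$;
\item $s_0$ bounds $\|\vp\|$ for all commensurations between non-arithmetic bases. These lie in finitely many cosets.
\end{itemize}
As in \cite{BN12}, control on the non-arithmetic pieces spreads to the others.

\begin{theorem}\label{thm:finite}
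Suppose that all levels in $\cT$ are at most $\ell$, and put $s=s_0+\ell(K+2\delta_0)$. Then every matching from $M$ to $M'$ is contained in $\cM_s$. In particular, $\pi_1(M)$ and $\pi_1(M')$ are quasi-isometric if and only if $\cM_s\neq\emptyset$.
\end{theorem}

\begin{proof}
Let $\cM$ be a matching, and let $(\vp,L)\in\cM$ go from $v$ to $v'$. Choosing partners successively, we obtain an isomorphism $\cT\to\cT'$ which sends $v$ to $v'$ and is induced by $\vp$ on the neighbors of $v$. It preserves fiber dimensions and arithmeticity. Hence it preserves complementary edges and levels.

We show that $\|\vp\|\le s_j:=s_0+j(K+2\delta_0)$ if $v$ has level $j$. This holds for $j=0$. For $j\ge1$, let $Q$ be the set of points $p_{vw}$ such that $vw$ is not complementary and $w$ has level $j-1$. It is nonempty and $\Gamma_v$-invariant. Its image $\vp(Q)$ is the analogous set for $v'$, so it is $\Gamma_{v'}$-invariant. By induction and \eqref{eq:delta}, we have $|t(\vp,\cdot)|\le s_{j-1}+2\delta_0$ on $Q$. Lemma~\ref{lem:scale} (2) gives $\|\vp\|\le s_j$.

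Thus $\cM\subset\cM_s^0$. Now apply Lemma~\ref{lem:elimination} and Theorem~\ref{thm:main}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gluing}}

Let $P_i=\pi_1(\partial N_i)$, $Z_i=\pi_1(T^{d_i})$ and $C_i=P_i\otimes\R$. Let $M,M'$ be irreducible gluings of $V_1$ to $V_2$, and let $E,E'$ be the first real homology groups of their walls.

Suppose first that $d_1+d_2=n-1$. The injective maps $E\to C_1\oplus C_2$ and $E'\to C_1\oplus C_2$ are then isomorphisms, by a dimension count. The resulting isomorphism $E\to E'$ induces the identity on each $C_i$. So it maps the kernel of $E\to C_i$ onto the kernel of $E'\to C_i$, and these kernels are the fiber spaces. As there is only one wall, we may use these restrictions as the linear maps in Corollary~\ref{cor:covering}, together with the identity coverings of $N_1$ and $N_2$. This proves (1).

Now suppose that $r=n-1-d_1-d_2\ge1$. There is a single orbit of edges $vw$ in $\cT$, and we put
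\[
\delta(M)=\max\{\delta(v,w),\delta(w,v)\}.
\]
Let $K$ be as in Lemma~\ref{lem:scale} for all pairs taken from $N_1,N_2$. It does not depend on the gluings.

\emph{Claim: if $\pi_1(M)$ and $\pi_1(M')$ are quasi-isometric, then $|\delta(M)-\delta(M')|\le K$.}

Let $\cM$ be a matching. Say that a vertex has type $i$ if it lies over $V_i$. Adjacent vertices have different types. So two partners either both preserve types or both exchange them. After discarding some orbits, we may assume that all elements of $\cM$ behave in the same way. The right hand side of \eqref{eq:delta} then has a constant value $\Delta$ whenever $v$ has type $1$.

Let $\Sigma_i$ be the finite set of all values $t(\vp,p)$, where $(\vp,L)\in\cM$ is defined at a vertex of type $i$. Every element of $\cM$ has a partner at every neighbor, so \eqref{eq:delta} gives
\[
\Sigma_1=\Sigma_2+\Delta .
\]
Apply Lemma~\ref{lem:scale} (1) to a commensuration at which $\max\Sigma_i$ is attained. This gives $\max\Sigma_i+\min\Sigma_i\le K$. Applying it to one at which $\min\Sigma_i$ is attained gives $\max\Sigma_i+\min\Sigma_i\ge-K$. Therefore
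\[
2|\Delta|=\big|(\max\Sigma_1+\min\Sigma_1)-(\max\Sigma_2+\min\Sigma_2)\big|\le2K .
\]
So $|\delta(v',w')-\delta(v,w)|\le K$. The same argument with the types exchanged gives $|\delta(w',v')-\delta(w,v)|\le K$. The claim follows.

It remains to show that $\delta(M)$ is unbounded. The groups $P_1$ and $P_2$ have ranks $d_2+r$ and $d_1+r$. Choose surjections $\alpha_i:P_i\to\Z^r$, and split them, so that
\[
\pi_1(\partial V_i)=Z_i\oplus\ker\alpha_i\oplus\Z^r .
\]
Glue by an affine map which sends $Z_1$ onto $\ker\alpha_2$, sends $\ker\alpha_1$ onto $Z_2$, and is the identity on $\Z^r$. This gluing is irreducible. The space $D_{vw}$ is $\R^r$, and its two norms are the quotient norms under $\alpha_1$ and $\alpha_2$.

Let $\xi$ be the first coordinate function on $\R^r$. Its two dual norms are the lengths of the covectors $\xi\circ\alpha_i\in C_i^*$. Keep $\alpha_2$ fixed. Every primitive element of $\operatorname{Hom}(P_1,\Z)$ occurs as $\xi\circ\alpha_1$ for some $\alpha_1$. Since $P_1$ has rank at least $2$, there are arbitrarily long primitive elements. So the ratio of the two dual norms of $\xi$ is unbounded, and hence so is $\delta(M)$. This proves (2).\qed

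\section{Nonpositive curvature}\label{sec:npc}

\subsection{Flattening the cusps}

The following deformation is due to Leeb \cite{Lee95} in dimension $3$, and is used in \cite{FLS15} in all dimensions. We include the short proof.

\begin{lemma}\label{lem:leeb}
Let $N$ be a base, and let $g_0$ be a translation invariant metric on its boundary tori. Then $N$ has a nonpositively curved Riemannian metric which is a product near $\partial N$ and restricts to $g_0$ on $\partial N$.
\end{lemma}

\begin{proof}
On each cusp choose linear coordinates in which the hyperbolic metric is $d\tau^2+e^{-2\tau}\sum dx_i^2$, the boundary of $N$ is $\{\tau=0\}$, and $g_0=\sum a_i^2dx_i^2$ with $a_i>0$. Choose $\epsilon>0$ such that $\epsilon a_i<1/2$ for all $i$ and all cusps.

There are smooth convex non-increasing functions $h_i$ which equal $e^{-\tau}$ near $0$ and equal $\epsilon a_i$ for large $\tau$. The metric $d\tau^2+\sum h_i^2dx_i^2$ has diagonal curvature operator. Its entries are $-h_i''/h_i$ and $-h_i'h_j'/(h_ih_j)$, which are nonpositive. Cut off the cusps in the product region and multiply all lengths by $1/\epsilon$.
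\end{proof}

\subsection{Proof of Theorem~\ref{thm:npc}}

Let $W$ be a wall of $M$, with sides $1$ and $2$. Let $\Lambda=\pi_1(W)$, let $Z_1,Z_2\subset\Lambda$ be the fiber subgroups, and let $P_i=\Lambda/Z_i$ be the cusp groups. Choose a subgroup $\Lambda_0\subset\Lambda$ which maps isomorphically onto the quotient of $\Lambda/(Z_1+Z_2)$ by its torsion subgroup. Then
\begin{equation}\label{eq:lattice}
Z_1\oplus Z_2\oplus\Lambda_0
\end{equation}
has finite index $k_W$ in $\Lambda$. If $M$ is primitive, then $k_W=1$.

The group $Z_2\oplus\Lambda_0$ projects isomorphically onto a subgroup $Q_1\subset P_1$. Likewise $Z_1\oplus\Lambda_0$ projects isomorphically onto a subgroup $Q_2\subset P_2$. Both have index $k_W$.

Give $\Lambda\otimes\R$ an inner product for which \eqref{eq:lattice} is an orthogonal sum, and which agrees on each $Z_i$ with the fixed metric on the fiber. The orthogonal complements of the fiber spaces split the sequences \eqref{eq:exact}. They also induce flat metrics on the cusp tori, which we extend to nonpositively curved metrics on the bases by Lemma~\ref{lem:leeb}.

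\emph{Proof of (1).} Let $Y$ be a model of $M$ for these splittings. By Corollary~\ref{cor:covering} there is a matching from $M$ to itself. So $Y$ is quasi-isometric to $X$, by Proposition~\ref{prop:sufficient}.

Replace the metric on each $B_v$ by the lift of the new metric on the base. This is a uniformly bilipschitz change. The two chambers adjacent to a wall now both induce the chosen inner product on it, so the gluing maps are isometries. The metrics are products near the walls. Hence $Y$ becomes a complete smooth manifold of nonpositive curvature. It is simply connected, being a tree of contractible chambers glued along contractible walls.

\emph{Proof of (2).} We first choose an integer $q\ge1$, and for each piece $V=N\times T$ a finite cover $\hat N\to N$, such that every cusp of $\hat N$ over side $i$ of a wall has group $qQ_i$. If $M$ is primitive, take $q=1$ and $\hat N=N$. Otherwise take $q$ sufficiently divisible and use the cusp covering property.

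Let $\hat T\to T$ be the cover with group $q\pi_1(T)$. Put $\hat V=\hat N\times\hat T$, and let $m_V$ be the degree of $\hat V\to V$. A boundary torus of $\hat V$ over side $i$ of $W$ has group $qQ_i\times qZ_i$, so it covers that side with degree $k_Wq^{n-1}$. Let $m$ be a common multiple of the numbers $m_V$, and take $m/m_V$ copies of $\hat V$ for each $V$. There are then exactly $m/(k_Wq^{n-1})$ boundary tori over each of the two sides of $W$. Pair them off.

The isomorphisms $Q_1\cong Z_2\oplus\Lambda_0$ and $Q_2\cong Z_1\oplus\Lambda_0$ identify both $qQ_1\times qZ_1$ and $qQ_2\times qZ_2$ with
\[
qZ_1\oplus qZ_2\oplus q\Lambda_0\subset\Lambda\otimes\R .
\]
Glue each pair of tori by an affine map inducing this identification. Let $\hat M$ be a component of the result. It is an irreducible graph manifold.

Give $\hat N$ the lift of the new metric on $N$, and $\hat T$ the lift of the flat metric on $T$. The gluing maps are isometries for the product metrics, so $\hat M$ is nonpositively curved.

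Finally, the displayed inclusion identifies the first real homology group of each new wall with $\Lambda\otimes\R$. On both fiber subspaces, this identification is the map induced by $\hat T\to T$. On both quotients, it is the map induced by $\hat N\to N$. By Corollary~\ref{cor:covering}, $\pi_1(\hat M)$ and $\pi_1(M)$ are quasi-isometric.\qed

\end{document}
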